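# Soliton resolution for the coupled complex short pulse equation with general Schwartz data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of the ccSP (coupled complex short pulse) equation on the line, in the hodograph variables $(\zeta,t)$, for arbitrary Schwartz data. Eigenvalues may have any multiplicity, share a velocity or be infinite in number, and spectral singularities are allowed. Outside a compact null set of velocities we obtain asymptotic expansions, uniformly up to $\zeta/t=0$ and $\zeta/t=\pm\infty$. The radiation carries one logarithmic phase for each singular value of the reflection coefficient, which corrects the known formula. Away from the solitons the error is $O(t^{-3/2}\ln^2t)$, and for $\zeta\ge-1$ the solution decays faster than any power. We also prove uniform convergence on the whole line to a series of exact solitons, provided only that no eigenvalue has the velocity of a spectral singularity.

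## 1. Introduction

Ultra-short optical pulses in a birefringent fiber are modeled by the ccSP equation of Feng [11]. We consider its Cauchy problem
$$
\mathbf q_{xt}=\mathbf q+\tfrac12\big(|\mathbf q|^2\mathbf q_x\big)_x,\qquad \mathbf q=(q_1,q_2),\qquad \mathbf q(\cdot,0)=\mathbf q_0\in\mathcal S(\mathbb R;\mathbb C^2).\tag{1.1}
$$
Since the graph of $\mathbf q$ can form loops, it is parametrized by arc length $\zeta$, with $\zeta=x-\int_x^\infty(\sqrt{1+|\mathbf q_0'|^2}-1)$ at $t=0$. The equation becomes
$$
\mathbf q_{\zeta t}=x_\zeta\mathbf q,\qquad x_t=-\tfrac12|\mathbf q|^2,\qquad x_\zeta^2+|\mathbf q_\zeta|^2=1,\tag{1.2}
$$
which gives back (1.1) wherever $x_\zeta>0$. As in [18], "the solution" means the parametric solution produced by the RH (Riemann–Hilbert) problem.

The inverse scattering transform for (1.1) was developed in [13], and soliton interactions were studied in [6]. The Deift–Zhou method [8] and its $\bar\partial$ version [4, 10] have been applied to the scalar short pulse equations in [5, 17, 22, 23]. For the ccSP equation, Geng, Liu and Li [12] treated solitonless data.

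The closest work is that of Liu and Wang [18]. They assume no spectral singularities and finitely many simple poles, with distinct velocities and invertible norming constants. The last condition excludes every simple zero of $\det a$, where $a$ is the $2\times2$ scattering coefficient. They state an expansion with error $O(t^{-1}\ln t)$ for $\zeta/t<-\varepsilon$, and the bound $O(t^{-1})$ for $\zeta/t>\varepsilon$.

Recent results for $3\times3$ spectral problems include [14] and the work of Qiu and Wang [19], who identify a unitary endpoint factor of the matrix function $\delta$. There the reflection coefficient is a vector, so it has only one singular value. Spectral singularities occur for Schwartz Zakharov–Shabat potentials [24], and their effect on the scalar NLS equation was studied in [15].

The present paper improves on [18] in four respects.

(I) The expansions need no assumption on the scattering data.

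(II) We find the correct radiation term, for reflection coefficients of any rank. The formula of [18] does not hold; see Remark 1.3.

(III) The gap $|\zeta/t|\le\varepsilon$ is closed. The error off the soliton rays improves from $t^{-1}\ln t$ to $t^{-3/2}\ln^2t$, and the bound $t^{-1}$ on the right improves to arbitrary powers.

(IV) We obtain soliton resolution on the whole line in the presence of spectral singularities and infinitely many eigenvalues.

To state the results, put
$$
Y=\begin{pmatrix}xI&Q\\Q^\dagger&-xI\end{pmatrix},\qquad Q=\begin{pmatrix}q_1&q_2\\-\bar q_2&\bar q_1\end{pmatrix},\qquad \Sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.\tag{1.3}
$$
A hat on a matrix replaces each $2\times2$ block $X$ by $\sigma_2\bar X\sigma_2$, where $\sigma_2$ is the second Pauli matrix.

Let $\rho$ be the reflection coefficient and $\alpha=\det a$. Let $k_j$ be the zeros of $\alpha$ in $\mathbb C^+$, counted with multiplicity. For $\kappa>0$ set
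$$
Z_\kappa=\{k_j:|k_j|=\kappa\},\qquad c_\kappa=\kappa^{-2}\sum_{Z_\kappa}\operatorname{Im}k_j,\qquad v_\kappa=-\frac1{4\kappa^2},
$$
and define
$$
\mathcal E_s=\{\kappa>0:\alpha(\kappa)=0\},\qquad \mathcal E_d=\{|k_j|\}\setminus\mathcal E_s .
$$
The set $\mathcal E_s$ is compact and has measure zero. To each $\kappa\in\mathcal E_d$, formula (3.7) attaches an exact reflectionless solution $Y^\kappa$ of (1.2), with field $\mathbf q^\kappa$, eigenvalues $Z_\kappa$ and velocity $v_\kappa$.

For $\zeta<0$ the phase points are $\pm k_0$, where $k_0=\frac12\sqrt{t/|\zeta|}$. Put $\nu=\frac1{2\pi}\ln(I+\rho^\dagger\rho)(k_0)$, a Hermitian matrix, and
$$
B=\frac{e^{i(t/k_0+\pi/4)}}{\sqrt{2\pi}}\,H_1\,(t/k_0)^{-i\nu}e^{-\pi\nu/2}\,\Gamma(I+i\nu)\,\rho^\dagger(k_0)\,H_2^{-1}.\tag{1.4}
$$
The function $\delta=\operatorname{diag}(\delta_1,\delta_2)$, the unitary matrices $H_1,H_2$ and the real shift $\varsigma$ are defined in Subsection 3.1. They depend on $(\zeta,t)$ only through $k_0$. The rational soliton matrix $M$ is defined in Subsection 3.3.

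**Theorem 1.1.** *Let $\mathbf q_0\in\mathcal S$, let $m\ge1$, and put $w=k_0^{3/2}(1+k_0)^{-m}$. The following hold as $t\to\infty$.*

*(i) Uniformly for $\zeta\ge-1$, we have $|\mathbf q|+|x-\zeta|=O((t+\zeta)^{-m})$.*

*(ii) Let $\mathcal K\subset[0,\infty]$ be closed and disjoint from $\mathcal E_s\cup\mathcal E_d$. Put $\mathcal B=\delta_1(0)^{-1}B\,\delta_2(0)$. Uniformly for $\zeta\le-1$ and $k_0\in\mathcal K$,*
$$
Q=\frac{\mathcal B+\hat{\mathcal B}}{\sqrt{k_0t}}+O\big(w\,t^{-3/2}\ln^2t\big),\qquad x=\zeta+\varsigma+O\big(w\,t^{-1}\ln t\big).\tag{1.5}
$$

*(iii) Let $\kappa\in\mathcal E_d$ and put $\mathcal U=\delta(0)^{-1}M(0)^{-1}M(k_0)$. Uniformly for $k_0$ near $\kappa$,*
$$
Y=Y^\kappa+\varsigma\Sigma+\frac{\mathcal X+\hat{\mathcal X}}{\sqrt{k_0t}}+O(t^{-1}\ln t),\qquad \mathcal X=\mathcal U\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix}\mathcal U^{-1}.\tag{1.6}
$$

**Theorem 1.2.** *For every $\mathbf q_0\in\mathcal S$, the series $\mathbf q^{sol}=\sum_{\kappa\in\mathcal E_d}\mathbf q^\kappa$ converges absolutely and uniformly, and*
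$$
\limsup_{t\to\infty}\ \sup_{\zeta\in\mathbb R}|\mathbf q-\mathbf q^{sol}|\le\sup_{\kappa\in\mathcal E_s}c_\kappa .\tag{1.7}
$$
*In particular, $\mathbf q-\mathbf q^{sol}\to0$ uniformly if no $|k_j|$ is a spectral singularity.*

*If $\mathcal E_s=\emptyset$, let $\mathbf q^{rad}$ be the $t^{-1/2}$ term of $\mathbf q$ in (1.5)–(1.6), extended by zero to $\zeta>-1$. Then $\mathbf q-\mathbf q^{sol}-\mathbf q^{rad}$ is $O(t^{-1}\ln t)$ in $L^\infty(d\zeta)$ and $O(t^{-1/2}\ln t)$ in $L^2(d\zeta)$.*

On singular rays we obtain no rate. If such a ray also carries eigenvalues, we obtain only the amplitude bound (1.7).

**Remark 1.3.** Let $n_1,n_2$ be the eigenvalues of $\nu$ and let $n=n_1+n_2$. The singular values of $\mathcal B$ are $\sqrt{n_1},\sqrt{n_2}$, and $\hat{\mathcal B}^\dagger=\operatorname{adj}\mathcal B$. Hence, on a fixed ray, (1.5) gives
$$
k_0t\,|\mathbf q|^2=n+2\sqrt{n_1n_2}\,\cos\big(2t/k_0-n\ln t+\mathrm{const}\big)+O(t^{-1}\ln^2t).
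$$
The time average is $n$. Formula (1.8) of [18] is defined only when $\det\rho(k_0)\ne0$. It then gives the average $n(e^{2\pi n}-1)\sum_j(e^{2\pi n_j}-1)^{-1}$, which exceeds $2n$.

The discrepancy comes from the approximation $\delta_j\approx(\det\delta_j)I$ near $k_0$ in [18, Proposition 3.3]. Taking determinants, it would force $\det\delta_j\to1$. But along $\arg(k-k_0)=\pi/4$ the modulus of $\det\delta_j$ has a limit different from $1$ when $\rho(k_0)\neq0$.

Section 2 solves the RH problem for arbitrary data and proves Theorem 1.1(i). Section 3 proves parts (ii) and (iii). Section 4 treats the singular rays and proves Theorem 1.2. The local model is solved in Appendix A.

**Notations.** Matrix norms are operator norms. Subscripts $L,R$ denote the first and last two columns. We write
$$
L(h)=\begin{pmatrix}I&0\\h&I\end{pmatrix},\quad U(h)=\begin{pmatrix}I&h\\0&I\end{pmatrix},\quad f^\sharp(k)=f(\bar k)^\dagger,\quad f^\flat(k)=\widehat{f(-\bar k)},\quad \Theta=k\zeta-\frac t{4k}.
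$$
Invertible functions given in $\mathbb C^+$ are extended to $\mathbb C^-$ by reflection, $f=(f^\sharp)^{-1}$. The extension is continuous at real points where $f$ is unitary.

Let $\mathbb H=\overline{\mathbb C^+}\cup\{\infty\}$. A smooth function on $\mathbb H$ is *flat* if it vanishes to infinite order on $\partial\mathbb H$. It is then $O(y^n)$ for all $n$, where $y=\operatorname{Im}k/(1+|k|^2)$. A smooth $f$ is *almost analytic* if $\bar\partial f$ is flat.

Finally, $\mathcal Y[f]=if(0)^{-1}f'(0)$. If $f^\sharp=f^{-1}$, $f^\flat=f$ and $\det f=1$, then $\mathcal Y[f]$ is Hermitian, traceless and fixed by the hat. It therefore has the form of $Y$ in (1.3).

## 2. Spectral analysis and a RH problem

### 2.1. Eigenfunctions and scattering data

In the variables $(\zeta,t)$ the Lax pair is
$$
\Phi_\zeta=-ikY_\zeta\Phi,\qquad \Phi_t=\Big(\frac i{4k}\Sigma+\frac14[Y,\Sigma]\Big)\Phi.\tag{2.1}
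$$
At $t=0$, define a unitary $P$ by $P_\zeta=\frac12Y_{\zeta\zeta}Y_\zeta P$ and $P(+\infty)=I$. Since $Y_\zeta^2=I$, we have $P^{-1}Y_\zeta P=\Sigma$. Thus $\psi=P^{-1}\Phi$ solves the matrix Zakharov–Shabat system
$$
\psi_\zeta=(-ik\Sigma-P^{-1}P_\zeta)\psi,
$$
whose potential is Schwartz, anti-Hermitian and block off-diagonal.

Let $\psi^\pm(k)$ be the values at $\zeta=0$ of the Jost solutions asymptotic to $e^{-ik\zeta\Sigma}$ at $\pm\infty$. We use the following standard facts [1, 2].

- The matrices $\psi^\pm$ are unitary, unimodular, $\flat$-invariant and smooth on $\partial\mathbb H$, and equal $I$ at $\infty$.
- The blocks $\psi^-_L$, $\psi^+_R$, $\eta^+=(\psi_L^+)^\sharp$ and $\eta^-=(\psi_R^-)^\sharp$ are analytic in $\mathbb C^+$, smooth on $\mathbb H$ and of rank two.
- The coefficient $b=(\psi_R^+)^\dagger\psi_L^-$ is Schwartz on $\mathbb R$.

Set $a=\eta^+\psi_L^-$, $d=\eta^-\psi_R^+$ and $\rho=ba^{-1}$. On $\mathbb R$,
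$$
\psi_L^-=\psi_L^+a+\psi_R^+b,\qquad \psi_R^+=\psi_L^-b^\dagger+\psi_R^-d .
$$
Hence $a,d$ are contractions in $\mathbb C^+$, and $\det a=\det d=\det(\psi_L^-,\psi_R^+)=\alpha$. At real points with $\alpha\ne0$,
$$
(aa^\dagger)^{-1}=I+\rho^\dagger\rho,\qquad (d^\dagger d)^{-1}=I+\rho\rho^\dagger.\tag{2.2}
$$
In $\mathbb C^+$ define
$$
A=\operatorname{diag}(a,d^{-1}),\qquad \mu_0=(\psi_L^-a^{-1},\ \psi_R^+),\qquad\text{so that}\quad \mu_0^{-1}=\begin{pmatrix}\eta^+\\d^{-1}\eta^-\end{pmatrix}.
$$

Let $c=\lim_{\zeta\to-\infty}(x-\zeta)$. Integrating (2.1) near $k=0$ gives, for every $\zeta$,
$$
P\psi^+=I-ikY+O(k^2),\qquad P\psi^-=\big(I-ik(Y-c\Sigma)\big)P(-\infty)+O(k^2).\tag{2.3}
$$
Since $P(-\infty)$ is block diagonal, $a(0)$ is unitary and $\rho=O(k^2)$.

### 2.2. Discrete spectrum and spectral singularities

The bounded analytic function $\alpha$ is nonzero at $0$ and $\infty$. Its zeros therefore lie in a compact annulus, its real zeros form a null set, and $\sum\operatorname{Im}k_j<\infty$. Each $\kappa\in\mathcal E_d$ is isolated in the compact set $\mathcal E_s\cup\mathcal E_d$, and $Z_\kappa$ is finite.

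The next lemma removes all zeros of $\alpha$ at once.

**Lemma 2.1.** *There are $\flat$-invariant $2\times2$ functions $h^\pm$, with $h^+a$ and $a^{-1}h^-$ smooth on $\mathbb H$, such that:*

*(a) $N_0^+=\mu_0L(-h^+)$ and $N_0^-=\mu_0U(-h^-)A$ extend smoothly to $\mathbb H$ and equal $\psi^+$ and $\psi^-$ on $\mathbb R$;*

*(b) $\bar\partial h^+$ and $a^{-1}(\bar\partial h^-)d^{-1}$ extend to flat functions;*

*(c) $h^+=\rho$ and $h^-=(I+\rho^\dagger\rho)^{-1}\rho^\dagger$ at real points with $\alpha\neq0$.*

*Proof.* By Borel's lemma, $\psi_L^+$ has a $\flat$-invariant almost analytic extension $f_0$. The function $I-\eta^+f_0$ is almost analytic and vanishes on $\mathbb R$, so it is flat. Thus
$$
f=f_0+\eta^{+\dagger}(\eta^+\eta^{+\dagger})^{-1}(I-\eta^+f_0)
$$
is another such extension, and $\eta^+f=I$.

Since $\ker\eta^+=\operatorname{ran}\psi_R^+$, we have $\psi_L^--fa=\psi_R^+\tilde b$ with $\tilde b$ smooth. Put $h^+=\tilde ba^{-1}$. Then $N_0^+=(f,\psi_R^+)$ and $\bar\partial f=-\psi_R^+\bar\partial h^+$. As $\psi_R^+$ has a smooth left inverse, (b) follows.

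In the same way, extend $\psi_R^-$ to $f$ with $\eta^-f=I$. Write $\psi_R^+-fd=\psi_L^-\tilde c$ and put $h^-=a\tilde c$. Then $N_0^-=(\psi_L^-,f)$ and $\bar\partial f=-\psi_L^-(\bar\partial\tilde c)d^{-1}$.

On $\mathbb R$ we have $\tilde b=b$ and $\tilde c=b^\dagger$, which gives (c). ∎

### 2.3. The RH problem and the solution of the ccSP equation

We encode all jump and pole conditions in one factorization, in the spirit of [3, 24].

**Riemann–Hilbert Problem 2.1.** *Find $\Psi(\zeta,t;k)$, analytic in $\mathbb C\setminus\{0\}$, such that*
$$
\mu=\Psi\,\mu_0\,e^{i\Theta\Sigma}
$$
*is bounded near $k=0$ and tends to $I$ as $k\to\infty$.*

Under the assumptions of [18], $\mu$ satisfies the jump and residue conditions used there. For $W\in L^1\cap L^\infty(\mathbb C)$ let
$$
\mathcal C_Wf(k)=\frac1\pi\iint\frac{f(k')W(k')}{k-k'}\,d^2k'.
$$
This operator is compact on the continuous functions on the sphere, with norm at most $C\|W\|_1^{1/2}\|W\|_\infty^{1/2}$. Also $\mathcal C_Wf$ vanishes at infinity and $\bar\partial\,\mathcal C_Wf=fW$ [20]. If $W/k\in L^1\cap L^\infty$, then
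$$
\mathcal C_Wf(k)-\mathcal C_Wf(0)=k\,\mathcal C_{W/k}f(k).\tag{2.4}
$$

**Proposition 2.2.** *For $\zeta\in\mathbb R$ and $t\ge0$, the problem has a unique solution, and $\Psi^\sharp=\Psi^{-1}$, $\Psi^\flat=\Psi$. The matrix*
$$
Y=\zeta\Sigma+\mathcal Y[\mu]\tag{2.5}
$$
*is a smooth solution of (1.2) with the given initial value. On every half-line $\zeta\ge\zeta_*$, we have $Y-\zeta\Sigma=O((1+t+\zeta-\zeta_*)^{-m})$ for all $m$.*

*Proof.* Liouville's theorem gives $\det\Psi=1$ and then uniqueness, which implies the symmetries.

Moving the base point from $0$ to $\zeta_*$ multiplies $\mu_0$ on the left by an entire function and on the right by $e^{ik\zeta_*\Sigma}$. This leaves $\mu$ unchanged if $\Theta$ is replaced by $\Theta-k\zeta_*$. So we may assume $\zeta\ge\zeta_*=0$.

Put $W=\begin{pmatrix}0&0\\-\bar\partial h^+e^{2i\Theta}&0\end{pmatrix}$ in $\mathbb C^+$ and $W=-W^\sharp$ in $\mathbb C^-$. In $\mathbb C^+$ we have $\operatorname{Im}\Theta\ge(\zeta+t)y/4$. By flatness, $W$ and $W/k$ depend smoothly on $(\zeta,t)$ in $L^1\cap L^\infty$, with norms $O((1+\zeta+t)^{-m})$.

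Suppose $N=\mathcal C_WN$. Then $NN^\sharp$ is entire and vanishes at infinity, so $N=0$ on $\mathbb R$. In $\mathbb C^+$ the block $N_R$ is analytic, hence zero. Then $N_L$ is analytic, hence zero. The lower half-plane is treated alike. By the Fredholm alternative, $N=I+\mathcal C_WN$ has a unique solution, which is smooth in $(\zeta,t)$.

The function $N_0^+e^{i\Theta\Sigma}$ solves the same $\bar\partial$ equation. Hence $\Psi=Ne^{-i\Theta\Sigma}(N_0^+)^{-1}$ is analytic off $0$. It solves the problem, with $\mu=NL(h^+e^{2i\Theta})$ in $\mathbb C^+$. Since $h^+=O(k^2)$, (2.4) shows that $\mathcal Y[\mu]=\mathcal Y[N]$ exists, is smooth, and obeys the stated bound.

Let $\Phi=N(0)^{-1}Ne^{-i\Theta\Sigma}$. The functions $\Phi_\zeta\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are analytic off $0$, and are $O(k)$ and $O(1)$ at infinity. Inserting
$$
N(0)^{-1}N=I-ik(Y-\zeta\Sigma)+o(k)
$$
and applying Liouville's theorem, we get (2.1) and $Y_\zeta=N(0)^{-1}\Sigma N(0)$.

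Thus $Y_\zeta^2=I$. Compatibility of (2.1) gives $Q_{\zeta t}=x_\zeta Q$ and $(x_t+\frac12|\mathbf q|^2)_\zeta=0$. The decay as $\zeta\to+\infty$ then yields (1.2). At $t=0$, $\Psi$ is the fundamental solution of the Zakharov–Shabat system, and (2.3) gives the initial value. ∎

### 2.4. Classification of asymptotic regions

Taking $\zeta_*=-1$ proves Theorem 1.1(i). For $\zeta\le-1$ and $t\ge1$, put
$$
\tau=\frac t{2k_0}=\sqrt{t|\zeta|},\qquad \lambda=\frac k{k_0}=e^{s+i\phi}.
$$
Then
$$
\tau\ge\max\Big\{\sqrt t,\ 2k_0,\ \frac1{2k_0}\Big\},\qquad \Theta=-\frac\tau2(\lambda+\lambda^{-1}),\qquad \operatorname{Im}\Theta=-\tau\sinh s\,\sin\phi.\tag{2.6}
$$
So $\tau$ is a large parameter throughout this region.

## 3. Asymptotics in range $\zeta\le-1$

We prove (ii) and (iii) together. In case (ii), set $\kappa=k_0$, so that $Z_\kappa=\emptyset$. In case (iii), let $\mathcal K$ be a small closed interval around $\kappa$. All constants are uniform in $k_0\in\mathcal K$. In this section $\bar\partial$ refers to $\lambda$.

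Fix $\epsilon>0$ so that the annulus $|s|\le2\epsilon$ contains no zeros of $\alpha$ other than $Z_\kappa$. After shrinking $\mathcal K$ in case (iii), fix small disjoint discs $D_j$ about the points of $Z_\kappa$, contained in $|s|<\frac\epsilon2\sin\phi$. Then $|\alpha|$ is bounded below on $\{|s|\le\epsilon\}\setminus\bigcup D_j$.

### 3.1. The first transformation

We use a vector bundle form of Zhou's vanishing lemma [25].

**Lemma 3.1.** *Let open sets $O_i$, symmetric about $\mathbb R$, cover the sphere. Let $g_{ij}$ be an analytic $GL_4$-valued cocycle with $g_{ij}^\sharp=g_{ij}^{-1}$. Then $g_{ij}=X_i^{-1}X_j$, where $X_i$ is analytic and invertible on $O_i$ and $X_i^\sharp=X_i^{-1}$.*

*Proof.* Analytic rows $u_i$ with $u_ig_{ij}=u_j$ are the sections of a holomorphic bundle. By the Birkhoff–Grothendieck theorem it is a sum of line bundles.

For two sections $u,\tilde u$, the function $u_i\tilde u_i^\sharp$ is globally defined, hence constant. A section with a zero therefore vanishes on $\mathbb R$, and so vanishes identically. Thus no summand has positive degree. The same holds for the dual bundle, so the bundle is trivial. An orthonormal basis of sections gives the rows of $X_i$. ∎

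On a small upper half-disc about $\lambda=1$, of fixed radius, put
$$
p=h^+,\qquad r=h^-(I-ph^-)^{-1},\qquad \mathcal N=\tfrac1{2\pi}\operatorname{diag}\big(\ln(I+rp),\,-\ln(I+pr)\big).\tag{3.1}
$$
Then $h^-=(I+rp)^{-1}r$. These functions are almost analytic, and $(p,r)=(\rho,\rho^\dagger)$ on $\mathbb R$. Since $\rho$ is $O(k^2)$ at $0$ and rapidly decreasing at $\infty$, the functions $p,r$ and all their derivatives in $\lambda,\bar\lambda$ are $O(\omega)$, where
$$
\omega=k_0^2(1+k_0)^{-m-2}.
$$

Let $g=(1-\lambda)^{i\mathcal N}$, extended by reflection. As $\mathcal N$ is Hermitian up to $O(\lambda-1)$, both $g$ and $g^{-1}$ are bounded. By (2.2), $g$ is unitary for real $\lambda<1$, and $gA$ is unitary for real $\lambda>1$.

Let $O_0$ be the sphere with the following points removed: $\infty$, the real points $|k|\ge k_0$, and all $k_j,\bar k_j$ with $|k_j|>\kappa$. Let $O_\infty$ be the sphere without $[-k_0,k_0]$ and all $k_j,\bar k_j$ with $|k_j|\le\kappa$.

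**Lemma 3.2.** *There is a unique $\delta$ with $\delta(\infty)=I$ such that $\delta$ is analytic and invertible on $O_0$, $\delta A$ is analytic and invertible on $O_\infty$, and $\delta^{\pm1}$ are bounded near $\pm k_0$. Moreover:*

*(a) $\delta=\operatorname{diag}(\delta_1,\delta_2)$, $\delta^\sharp=\delta^{-1}$, $\delta^\flat=\delta$ and $\det\delta=1$.*

*(b) In $\mathbb C^+$, the functions $\delta_1^{-1}$, $\delta_1a$, $\delta_2$ and $d\delta_2^{-1}$ are contractions. Hence $\|\delta^{\pm1}\|\le1/|\alpha|$.*

*(c) On a fixed disc about $\lambda=1$, the function $H=\delta g^{-1}$ is smooth, almost analytic and unitary on $\mathbb R$. Each of its derivatives is uniformly bounded.*

*Proof.* Put $W_g=-(\bar\partial g)g^{-1}$, so that $W_g^\sharp=-W_g$. This function is smooth and flat on $\mathbb R$, because the flat factor $\bar\partial\mathcal N$ absorbs all powers of $|\lambda-1|^{-1}$.

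Restrict $W_g$ to a disc $O_+$ so small that $\|\mathcal C_{W_g}\|<1$, and solve $X=I+\mathcal C_{W_g}X$. Then $XX^\sharp=I$, and $Xg$ is analytic in $O_+\setminus\mathbb R$.

Assign the functions $g_i=I,\ A^{-1},\ Xg,\ (Xg)^\flat$ to the sets $O_0,\ O_\infty,\ O_+,\ -O_+$. The cocycle $g_ig_j^{-1}$ satisfies the hypotheses of Lemma 3.1. Then $\delta=X_ig_i$, normalized at infinity, has the required properties. Liouville's theorem gives uniqueness and (a).

The four functions in (b) are bounded and analytic in $\mathbb C^+$. On $\mathbb R\setminus\{\pm k_0\}$, each is unitary or is the product of a unitary matrix with $a$ or $d$. The maximum principle gives (b).

Finally, $H$ is uniformly bounded by (b), has no jump, and solves $\bar\partial H=HW_g$. Interior elliptic estimates give (c). ∎

We now define
$$
\operatorname{diag}(H_1,H_2)=H(k_0)=\lim_{k\uparrow k_0}\delta(k)(1-k/k_0)^{-i\mathcal N(k_0)},\qquad \varsigma\Sigma=\mathcal Y[\delta].\tag{3.2}
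$$
Thus $\varsigma=\frac i2(\ln\det\delta_1)'(0)$. If $\mathcal E_s\cap(k_0,\infty)=\emptyset$, the Plemelj formula gives
$$
\varsigma=\frac1{2\pi}\int_{k_0}^\infty\ln\det(I+\rho^\dagger\rho)\frac{dk}{k^2}+\sum_{|k_j|>\kappa}\frac{\operatorname{Im}k_j}{|k_j|^2}.
$$

### 3.2. Contour deformation

Let $\chi$ be a smooth function of $|s|/(\epsilon\sin\phi)$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. In $\mathbb C^+$ put
$$
T=\begin{cases}L(-\chi h^+e^{2i\Theta}),&|k|\le k_0,\\ U(-\chi h^-e^{-2i\Theta}),&|k|\ge k_0,\end{cases}\qquad \mu^{(1)}=\mu T\delta^{-1}.\tag{3.3}
$$
Where $\chi=1$, the function $\mu^{(1)}$ equals $\Psi N_0^+e^{i\Theta\Sigma}\delta^{-1}$ inside the circle and $\Psi N_0^-e^{i\Theta\Sigma}(\delta A)^{-1}$ outside it. Hence $\mu^{(1)}$ is continuous on the sphere except at $\pm k_0$ and $Z_\kappa\cup\bar Z_\kappa$, and $\mu^{(1)}(\infty)=I$.

**Lemma 3.3.** *For $|\lambda\mp1|\ge\tau^{-1/4}$ we have $\bar\partial\mu^{(1)}=\mu^{(1)}W^{(1)}$. Here $W^{(1)}=O(\tau^{-n}e^{-3|s|})$ for every $n$, and $W^{(1)}=0$ on the discs $D_j$ and their conjugates.*

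*Proof.* By symmetry it suffices to work in $\mathbb C^+$. The only nonzero block of $-W^{(1)}$ is
$$
\delta_2\,\bar\partial(\chi h^+)\,\delta_1^{-1}e^{2i\Theta}\qquad\text{or}\qquad(\delta_1a)\big[a^{-1}\bar\partial(\chi h^-)d^{-1}\big](d\delta_2^{-1})e^{-2i\Theta}.
$$
The outer matrix factors are contractions. On $\operatorname{supp}\chi$, (2.6) bounds the exponentials by $\exp(-c\tau e^{|s|}\sin^2\phi)$.

By Lemma 2.1(b), the terms containing $\bar\partial h^\pm$ carry a factor $O(k_0\sin^n\phi)$. They are therefore $O(\tau(\tau e^{|s|})^{-n/2})$ for every $n$.

On the support of $\bar\partial\chi$, $|\alpha|$ is bounded below and $\sin\phi\ge c\tau^{-1/4}$. The remaining terms are thus $O(\tau^{1/4}e^{-c\sqrt\tau})$. ∎

### 3.3. The outer model

Near $Z_\kappa\cup\bar Z_\kappa$, consider the meromorphic germ $\mathcal G=\mu_0\delta^{-1}e^{i\Theta\Sigma}$.

**Riemann–Hilbert Problem 3.1.** *Find a rational $M$ with $M(\infty)=I$, analytic and invertible off $Z_\kappa\cup\bar Z_\kappa$, such that $M\mathcal G^{-1}$ is analytic and invertible at these points.*

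Lemma 3.1, applied to the discs and the complement of their centers, gives a solution. It is unique, and it satisfies $M^\sharp=M^{-1}$, $M^\flat=M$ and $\det M=1$. For simple poles with norming constants $C_j$, this is the usual reflectionless problem with constants $\delta_2(k_j)C_j\delta_1(k_j)^{-1}$. In case (ii), $M=I$.

Let $\mathfrak b_\kappa=\prod_{Z_\kappa}(k-k_j)/(k-\bar k_j)$. Since $\alpha\mu_0^{\pm1}$ is analytic, the maximum principle gives
$$
\|\mathfrak b_\kappa M^{\pm1}\|\le1,\qquad \|\mathfrak b_\kappa M\Sigma M^{-1}\|\le1\qquad\text{in }\mathbb C^+.\tag{3.4}
$$
So $M^{\pm1}$ are uniformly bounded off the discs. Also, $\mu^{(1)}M^{-1}$ is analytic in the discs.

We need a comparison principle. Suppose the germ is multiplied on the right by a meromorphic $J$, analytic and invertible in the punctured discs, with $J=I+O(\vartheta)$ on their boundaries. For small $\vartheta$, the new solution $\tilde M$ satisfies
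$$
\tilde M=(I+O(\vartheta))M\quad\text{near }k=0.\tag{3.5}
$$
Indeed, take $\tilde MM^{-1}$ outside the discs and $\tilde MJ^{-1}M^{-1}$ inside. This function solves a small-norm RH problem on fixed circles, with jump $MJM^{-1}$.

**Lemma 3.4.** *Let $\vartheta=(1+t+|\zeta|)^Ce^{-c|\zeta-v_\kappa t|}$, with suitable $C,c>0$. Then*
$$
\mathcal Y[M]=O(\vartheta)\quad(\zeta\ge v_\kappa t),\qquad \mathcal Y[M]=c_\kappa\Sigma+O(\vartheta)\quad(\zeta\le v_\kappa t).\tag{3.6}
$$
*This holds for all $\zeta\in\mathbb R$ and $t\geq0$ if the parameter $k_0\in\mathcal K$ in $\delta$ is chosen independently of $(\zeta,t)$.*

*Proof.* By (3.4) we may assume $\vartheta$ is small. Repeat the construction of Lemma 2.1 near $k_j$, with local analytic right inverses of $\eta^\pm$. This gives meromorphic $h^\pm$ and analytic invertible $N_0^\pm$. Up to analytic invertible left factors, $\mathcal G$ then equals each of
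$$
L(\delta_2h^+\delta_1^{-1}e^{2i\Theta}),\qquad (\delta A)^{-1}U(\delta_1h^-\delta_2^{-1}e^{-2i\Theta}).
$$
Truncating the Laurent series of the off-diagonal entries at a fixed high order changes only the left factors.

We have $\operatorname{Im}\Theta(k_j)=(\zeta-v_\kappa t)\operatorname{Im}k_j$. So the truncated entry is $O(\vartheta)$ on $\partial D_j$, in the first form if $\zeta\ge v_\kappa t$ and in the second form otherwise.

By (3.5), $M$ is close to $I$ in the first case. In the second case it is close to the solution $M^d$ for the germ $(\delta A)^{-1}$. This solution is block diagonal, and its upper block has determinant $1/\mathfrak b_\kappa$. Hence $\mathcal Y[M^d]=-\frac i2(\ln\mathfrak b_\kappa)'(0)\Sigma=c_\kappa\Sigma$. ∎

Let $\delta^\kappa$ be $\delta$ with $k_0$ frozen at $\kappa$, and let $M^\kappa$ be the corresponding outer model. Define
$$
Y^\kappa=\zeta\Sigma+\delta^\kappa(0)^{-1}\,\mathcal Y[M^\kappa]\,\delta^\kappa(0).\tag{3.7}
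$$
The Neumann series behind (3.5) shows that $M^\kappa$ is smooth in $(\zeta,t)$. The pole conditions of $M^\kappa e^{-i\Theta\Sigma}$ do not depend on $(\zeta,t)$. The Liouville argument of Proposition 2.2 therefore shows that $Y^\kappa$ solves (1.2).

**Lemma 3.5.** *In case (iii), $\zeta\Sigma+\delta(0)^{-1}\mathcal Y[M]\delta(0)=Y^\kappa+O(t^{-1}\ln t)$.*

*Proof.* If $|\zeta-v_\kappa t|\ge C'\ln t$ with $C'$ large, apply (3.6) to both $M$ and $M^\kappa$.

Otherwise $k_0-\kappa=O(t^{-1}\ln t)$. The function $J=\delta(\delta^\kappa)^{-1}$ is analytic off the two segments joining $\pm k_0$ to $\pm\kappa$. It is uniformly bounded near them by Lemma 3.2(b). Cauchy's formula gives $J=I+O(k_0-\kappa)$ at $0$ and on the discs. Now apply (3.5). ∎

### 3.4. Local models near the phase points

We work in $|\lambda-1|\le1/\ell$, where $\ell=\ln\tau$. The point $-1$ is treated by applying $\flat$. Put
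$$
z=\sqrt{2\tau}\,\frac{\lambda-1}{\sqrt\lambda},\qquad K=H\,(2\tau/\lambda)^{-i\mathcal N/2}e^{i\tau\Sigma}.
$$
Then $\Theta=-\tau-z^2/4$ and $\delta=K(-z)^{i\mathcal N}e^{-i\tau\Sigma}$.

The matrix $K$ is block diagonal, almost analytic and unitary on $\mathbb R$. Here $\mathcal N$ is Hermitian up to $O(1/\ell)$. So $K^{\pm1}$ are bounded, and their derivatives of order $l$ are $O(\ell^l)$.

With $\Phi^{PC}$ from Appendix A, define in the upper half-disc
$$
\mu^{loc}=K\,\Phi^{PC}\big(z;p(k),r(k)\big)\,e^{i\Theta\Sigma}.\tag{3.8}
$$
The parameters $p,r$ are not frozen at $k_0$. A scalar parametrix with a variable exponent was used in [16].

By Lemma A.1(a), $(\mu^{loc})^\dagger\mu^{loc}=\mu^\dagger\mu$ on $\mathbb R$. Thus $\mu(\mu^{loc})^{-1}$ has no jump. By Lemma A.1(c) and the almost analyticity of $p,r,K$,
$$
(\bar\partial\mu^{loc})(\mu^{loc})^{-1}=O(\tau^C|\operatorname{Im}\lambda|^n)\quad\text{for all }n,\tag{3.9}
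$$
with $C$ independent of $n$.

Write $\mu^{loc}T\delta^{-1}=K\Xi K^{-1}$. Then
$$
\Xi=\Phi^{PC}\,T_0\,e^{-iz^2\Sigma/4}(-z)^{-i\mathcal N},
$$
where $T_0=L(-\chi p)$ for $\operatorname{Re}z\le0$ and $T_0=U(-\chi h^-)$ for $\operatorname{Re}z\ge0$.

This expression is affine in $\chi$. Where $\chi\ne0$, $\arg z$ stays away from $\pi/2$. Where $\chi\ne1$, it stays away from $0$ and $\pi$. By Lemma A.1, $\Xi^{\pm1}$ are therefore bounded, and $\Xi\sim I+\sum_j\Xi_j(p,r)z^{-j}$ uniformly in $\arg z$.

The reflected function has an expansion of the same kind. Its coefficients agree with the $\Xi_j$ on $\mathbb R$, because $\Xi$ is unitary there. Being almost analytic, the two sets of coefficients have the same Taylor series in $\lambda-1$.

Set $V=MK\Xi K^{-1}M^{-1}$ and fix a large $n$. Let $\mathcal V_j$ be the Taylor polynomial of degree $n$, at $\lambda=1$, of $(\lambda/2)^{j/2}MK\Xi_jK^{-1}M^{-1}$. Put $V_j=(\lambda-1)^{-j}\mathcal V_j$. Since $\Xi_j(0,0)=0$, the $l$th coefficient of $\mathcal V_j$ is $O(\omega\ell^l)$. On the annulus $\tau^{-1/4}\le|\lambda-1|\le2\tau^{-1/4}$ we obtain
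$$
V=I+\sum_{j=1}^n\tau^{-j/2}V_j+O(\tau^{-n/4}).\tag{3.10}
$$
Lemma A.1(b) and (1.4) give
$$
\mathcal V_1(1)=\frac i{\sqrt2}\,M(k_0)\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix}M(k_0)^{-1}.\tag{3.11}
$$

### 3.5. Small norm problem for the error function

We first solve the matching problem order by order. Put $G_0=I$. Let $R_j$ be the sum of the principal parts at $\lambda=\pm1$ of $\sum_{i<j}G_iV_{j-i}$. Near each of the two points, put
$$
G_j=R_j-\sum_{i<j}G_iV_{j-i}.
$$
Then $G_j$ is analytic there, and the poles of $R_j$ have order at most $j$.

On the circles $|\lambda\mp1|=1/\ell$ we have $V_j=O(\omega\ell^j)$. By induction and Cauchy's formula, $R_j$ and $G_j$ obey the same bound there. Consequently
$$
\|R_j(\lambda)\|\le C\omega\sum_\pm\sum_{l=1}^j\ell^{\,j-l}|\lambda\mp1|^{-l}.\tag{3.12}
$$

Let $R=I+\sum_{j=1}^n\tau^{-j/2}R_j$ and $G=I+\sum_{j=1}^n\tau^{-j/2}G_j$. Then $R=I+O(\tau^{-1/4})$ for $|\lambda\mp1|\ge\tau^{-1/4}$. By (3.10), $GV=R+O(\tau^{-n/4})$ on the two annuli. Define
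$$
E^{out}=\mu^{(1)}M^{-1}R^{-1},\qquad E^{in}=\mu(\mu^{loc})^{-1}M^{-1}G^{-1}.
$$
Neither function has a jump. On the annuli,
$$
E^{in}=E^{out}RV^{-1}G^{-1}=E^{out}\big(I+O(\tau^{-n/4})\big).
$$

Glue the two functions across the annuli by a partition of unity with gradient $O(\tau^{1/4})$. The result $E$ is continuous on the sphere, and $E(\infty)=I$. By Lemma 3.3 and (3.9),
$$
\bar\partial E=EW_E,\qquad W_E=O\big(\tau^{-(n-1)/4}e^{-3|s|}\big).
$$
Thus $E=I+\mathcal C_{W_E}E$. The Neumann series and (2.4) show that $E(0)-I$ and $E_\lambda(0)$ are $O(\tau^{-(n-1)/4})$.

### 3.6. Long-time asymptotics for the ccSP equation

Near $k=0$ we have $T=I+O(k^2)$, so $\mu=ERM\delta\,(I+O(k^2))$. With the unitary matrix $\Delta=M(0)\delta(0)$, formula (2.5) becomes
$$
Y=(\zeta+\varsigma)\Sigma+\delta(0)^{-1}\mathcal Y[M]\delta(0)+\frac i{k_0}\Delta^{-1}R(0)^{-1}R_\lambda(0)\Delta+O\big(k_0^{-1}\tau^{-(n-1)/4}\big).\tag{3.13}
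$$
By (2.6), the last term is $O(wt^{-2})$ for large $n$.

By (3.12), the term of order $j$ coming from $R$ is $O(k_0^{-1}\omega\tau^{-j/2}\ell^{j-1})$. The terms with $j\ge2$ are therefore $O(wt^{-1}\ln t)$, and those with $j\ge3$ are $O(wt^{-3/2}\ln^2t)$. For $j=1$,
$$
R_1=\frac{\mathcal V_1(1)}{\lambda-1}-\frac{\widehat{\mathcal V_1(1)}}{\lambda+1}.
$$
Since $k_0\sqrt{2\tau}=\sqrt{k_0t}$, (3.11) shows that this term contributes $(\mathcal X+\hat{\mathcal X})/\sqrt{k_0t}$. Together with Lemma 3.5, this proves (iii).

In case (ii), $M=I$. Then $V_j$ is block diagonal for even $j$ and block off-diagonal for odd $j$. The recursion gives the same property for $R_j$ and $G_j$. So the term $j=1$ does not contribute to $x$, and the term $j=2$ does not contribute to $Q$. This proves (ii) and completes the proof of Theorem 1.1. ∎

## 4. Asymptotics on the singular rays

On these rays we replace the parametrix by a compactness argument.

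**Proposition 4.1.** *Let $\kappa>0$, $t_n\to\infty$ and $\zeta_n/t_n\to v_\kappa$. Then $\limsup_n|\mathbf q(\zeta_n,t_n)|\le c_\kappa$.*

*Proof.* Put $F_0=(\psi_L^-,\psi_R^+)$ and
$$
F=\Psi F_0e^{i\Theta\Sigma},\qquad \tilde\eta^\pm=e^{\mp i\Theta}\eta^\pm\Psi^{-1},\qquad \mathcal R=\mu\Sigma\mu^{-1}=F\Sigma F^{-1}.
$$
The blocks $F_L,F_R,\tilde\eta^\pm$ are bounded and analytic in $\mathbb C^+$, with norm one on $\mathbb R\setminus\{0\}$. Hence they are contractions. Since $\det F=\alpha$, the function $\alpha\mathcal R$ is bounded in $\mathbb C^+$ uniformly in $(\zeta,t)$.

We also have $\mathcal R^\sharp=\mathcal R$ and, by (2.5), $\|\mathcal R'(0)\|=2|\mathbf q|$. Pass to a subsequence that realizes the upper limit and along which $\alpha\mathcal R_n\to\alpha\mathcal R_\infty$ locally uniformly in $\mathbb C^+$.

*Step 1: $\mathcal R_\infty$ is analytic off $|k|=\kappa$, and $\mathcal R_n'(0)\to\mathcal R_\infty'(0)$.*

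The functions $\mathcal R^\pm=\Psi N_0^\pm\Sigma(\Psi N_0^\pm)^{-1}$ have no poles and no jump. In $\mathbb C^+$,
$$
\mathcal R^+=\mathcal R-2F_R\,h^+e^{2i\Theta}\,\tilde\eta^+,\qquad \mathcal R^-=\mathcal R+2F_L\,a^{-1}h^-d^{-1}e^{-2i\Theta}\,\tilde\eta^- .
$$
Fix a disc $|k|\le\kappa'<\kappa$. In its upper half, $\operatorname{Im}\Theta_n\ge ct_n\operatorname{Im}k$ for large $n$. Hence $\|\mathcal R_n^+\|\le C/|\alpha|$ there, and $\mathcal R_n^+\to\mathcal R_\infty$ almost everywhere. By Lemma 2.1(b), $k^{-1}\bar\partial\mathcal R_n^+\to0$ uniformly on the disc.

Subtract from $\mathcal R_n^+$ the Cauchy transform of $\bar\partial\mathcal R_n^+$ over the disc. The resulting analytic functions $f_n$ satisfy $\ln\|f_n\|\le C+\ln(1/|\alpha|)$ in the upper half, and the reflected bound in the lower half.

The nonnegative superharmonic function $\ln(1/|\alpha|)$ is area integrable on bounded parts of $\mathbb C^+$. The sub-mean value inequality therefore makes $(f_n)$ locally bounded. Vitali's theorem, (2.4) and $h^+=O(k^2)$ prove the claim inside the circle.

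Outside the circle, use $\mathcal R^-$ and the coordinate $1/k$. In particular, $\mathcal R_\infty$ is a Hermitian involution on $\mathbb R\setminus\{\pm\kappa\}$.

*Step 2: $\mathcal R_\infty$ has no exponential growth at $\pm\kappa$.*

By symmetry we consider only $\kappa$. Put $\xi=-1/(k-\kappa)$, and in this step let a prime denote $d/d\xi$. The half-planes $\operatorname{Im}\xi>c$ are discs in $\mathbb C^+$ that shrink to $\kappa$.

For a nonzero bounded analytic $f$ on such a half-plane, put
$$
\operatorname{ord}f=-\limsup_{u\to+\infty}u^{-1}\ln|f(iu)| .
$$
By the theory of mean type [7, §§9–10], this number is finite and additive on products. It is the largest $\gamma$ for which $e^{-i\gamma\xi}f$ is bounded.

Thus $\operatorname{ord}$ extends to a valuation on the field $\mathbb F$ of germs of quotients of such functions. It vanishes on nonzero rational functions. Let $\mathcal O=\{\operatorname{ord}\ge0\}$. We need two properties.

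- By Cauchy's estimates on a smaller half-plane, $f'/f\in\mathcal O$ for every nonzero $f\in\mathbb F$.
- By the maximum principle for $e^{-i\gamma\xi}f_n$, the inequality $\operatorname{ord}f_n\ge\gamma$ passes to bounded pointwise limits on a fixed half-plane.

Both blocks of $F_0$ are continuous at $\kappa$ and have rank two. So there is $S\in GL_4(\mathcal O)$ with
$$
SF_0=\begin{pmatrix}a_1&0\\b_1&I\end{pmatrix}.
$$
Multiplying $S$ on the left by a constant matrix $L(h)$, we may assume $b_1\in GL_2(\mathcal O)$. Elimination with a pivot of least order gives $a_1b_1^{-1}=S_1DS_2$, with $D$ diagonal and $S_1,S_2\in GL_2(\mathcal O)$.

Put $\Lambda=\operatorname{diag}(b_1^{-1}S_2^{-1},S_2^{-1})$. Then
$$
F_0\Lambda=S^{-1}\operatorname{diag}(S_1,S_2^{-1})\,\operatorname{diag}(D,I)\,L(I).
$$
By the first property, $\Omega=(F_0\Lambda)'(F_0\Lambda)^{-1}$ has entries in $\mathcal O$. Since $\Lambda$ commutes with $\Sigma$,
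$$
(F\Lambda)'(F\Lambda)^{-1}=\Psi'\Psi^{-1}+\Psi\Omega\Psi^{-1}+i\Theta'\mathcal R .
$$
The function $\Psi$ is analytic and invertible at $\kappa$. Therefore the entries of
$$
f_n=t_n^{-1}\big[\,i\Theta_n'\mathcal R_n-(F_n'+F_n\Lambda'\Lambda^{-1})F_n^{-1}\big]
$$
lie in $\mathcal O$.

On a fixed half-plane, $F_n$, $F_n'$ and $\alpha F_n^{-1}$ are uniformly bounded. Also $\Lambda$ does not depend on $n$. So there is a fixed nonzero bounded $\varphi$ such that $\varphi f_n\to i\varphi\theta'\mathcal R_\infty$ boundedly, where $\theta=v_\kappa k-1/(4k)$.

By the second property, the entries of this limit have order at least $\operatorname{ord}\varphi$. As $\theta'$ is rational and nonzero, the entries of $\mathcal R_\infty$ lie in $\mathcal O$.

*Step 3: the amplitude bound.*

Let $e_1,e_2$ be unit vectors and put $f=e_1^\dagger\mathfrak b_\kappa\mathcal R_\infty e_2$. This function is analytic in $\mathbb C^+$ and is a quotient of bounded analytic functions. By Step 1, it continues analytically across $\partial\mathbb H\setminus\{\pm\kappa\}$, with $|f|\le1$ there.

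If $f\not\equiv0$, the singular factor in its Nevanlinna factorization is therefore
$$
\exp\Big(-\frac{i\gamma_+}{k-\kappa}-\frac{i\gamma_-}{k+\kappa}\Big).
$$
Step 2 says that $\gamma_\pm\ge0$. Hence $\|\mathfrak b_\kappa\mathcal R_\infty\|\le1$ in $\mathbb C^+$.

We finish with a Bernstein-type estimate, primes again denoting $d/dk$. The Hermitian matrix $\mathcal R_\infty'(0)$ anticommutes with $\mathcal R_\infty(0)$. So $i\mathcal R_\infty(0)\mathcal R_\infty'(0)$ is Hermitian with symmetric spectrum. As $u\downarrow0$,
$$
1+u\|\mathcal R_\infty'(0)\|+O(u^2)=\|\mathcal R_\infty(iu)\|\le|\mathfrak b_\kappa(iu)|^{-1}=1+2c_\kappa u+O(u^2).\tag{4.1}
$$
Thus $\|\mathcal R_\infty'(0)\|\le2c_\kappa$, as required. ∎

*Proof of Theorem 1.2.* By (3.4), the argument (4.1) applies to $M^\kappa\Sigma(M^\kappa)^{-1}$. It gives $|\mathbf q^\kappa|\le c_\kappa$. Since $\sum_\kappa c_\kappa<\infty$, the series converges absolutely and uniformly.

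Take any sequence $(\zeta_n,t_n)$ with $t_n\to\infty$. Along a subsequence, $\zeta_n/t_n\to v\in[-\infty,\infty]$. By (3.6) and dominated convergence, the sum of all $\mathbf q^\kappa$ with $v_\kappa\ne v$ tends to zero. There are three cases.

- If $v=v_\kappa$ with $\kappa\in\mathcal E_s$, Proposition 4.1 gives $\limsup|\mathbf q|\le c_\kappa$.
- If $v=v_\kappa$ with $\kappa\in\mathcal E_d$, Theorem 1.1(iii) gives $\mathbf q-\mathbf q^\kappa\to0$.
- Otherwise, Theorem 1.1(i) and (ii) give $\mathbf q\to0$.

This proves (1.7).

If $\mathcal E_s=\emptyset$, there are finitely many eigenvalues. Finitely many regions of Theorem 1.1 then cover the line, and by (3.6) each $\mathbf q^\kappa$ is exponentially small outside its own region. This gives the $L^\infty$ bound. The $L^2$ bound follows from
$$
\int w^2\,d\zeta\le\int_0^\infty w^2\,\frac{t\,dk_0}{2k_0^3}=O(t).\qquad∎
$$

## Appendix A. The parabolic cylinder model

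The scalar model goes back to Its; see [8]. Higher-order expansions for $2\times2$ problems were developed in [9].

Let the pair of $2\times2$ matrices $(p,r)$ lie in a small neighborhood of a compact subset of $\{r=p^\dagger\}$. Put
$$
\nu_1=\tfrac1{2\pi}\ln(I+rp),\qquad \nu_2=\tfrac1{2\pi}\ln(I+pr),\qquad \mathcal N=\operatorname{diag}(\nu_1,-\nu_2),
$$
$$
\gamma_\pm(\nu)=(2\pi)^{-1/2}e^{\pm i\pi/4-\pi\nu/2}\,\Gamma(1\pm i\nu),\qquad \beta=\gamma_+(\nu_1)r,\qquad \tilde\beta=p\gamma_-(\nu_1).
$$
For $\operatorname{Im}z\ge0$ let $z_1=e^{-i\pi/4}z$ and $z_2=e^{-3i\pi/4}z$, and take $\arg(-z)\in[-\pi,0]$. The parabolic cylinder function $D_a$ is entire in $a$, so we may define
$$
\Phi^{PC}=\begin{pmatrix}e^{3\pi\nu_1/4}D_{i\nu_1}(z_1)&e^{-i\pi/4}\beta\,e^{-\pi\nu_2/4}D_{-i\nu_2-1}(z_2)\\[2pt] e^{i\pi/4}\tilde\beta\,e^{3\pi\nu_1/4}D_{i\nu_1-1}(z_1)&e^{-\pi\nu_2/4}D_{-i\nu_2}(z_2)\end{pmatrix}.
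$$

**Lemma A.1.**

*(a) $\det\Phi^{PC}=1$. For $r=p^\dagger$ and real $z$, we have $(\Phi^{PC})^\dagger\Phi^{PC}=L(p)^\dagger L(p)$.*

*(b) Take $T_0=I$ for $0<\arg z<\pi$, or $T_0=L(-p)$ for $\frac\pi2<\arg z\le\pi$, or $T_0=U(-(I+rp)^{-1}r)$ for $0\le\arg z<\frac\pi2$. In each case, uniformly in $(p,r)$ and on closed subsectors,*
$$
\Phi^{PC}T_0\,e^{-iz^2\Sigma/4}(-z)^{-i\mathcal N}\sim I+\sum_{j\ge1}\Xi_jz^{-j},\qquad \Xi_1=i\begin{pmatrix}0&\beta\\\tilde\beta&0\end{pmatrix}.
$$
*The $\Xi_j$ are the same in the three cases, are analytic in $(p,r)$, and vanish at $(0,0)$. They are block diagonal for even $j$ and block off-diagonal for odd $j$.*

*(c) $\Phi^{PC}e^{-iz^2\Sigma/4}$ and its first derivatives in $(p,r)$ are $O((1+|z|)^C)$.*

*Proof.* For analytic $f$ we have $f(\nu_1)r=rf(\nu_2)$ and $pf(\nu_1)=f(\nu_2)p$. The reflection formula for $\Gamma$ gives $\beta\tilde\beta=\nu_1$ and $\tilde\beta\beta=\nu_2$.

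We use the following scalar facts [21, Ch. 16]:
$$
D_a'(u)+\tfrac u2D_a(u)=aD_{a-1}(u),\qquad D_a'(u)-\tfrac u2D_a(u)=-D_{a+1}(u),
$$
$$
D_a(u)=e^{\pm i\pi a}D_a(-u)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\pm i\pi(a+1)/2}D_{-a-1}(\mp iu),
$$
$$
D_a(u)\sim u^ae^{-u^2/4}\Big(1+\sum_{j\ge1}d_j(a)u^{-2j}\Big),\qquad|\arg u|<\tfrac{3\pi}4 .
$$
The $d_j$ are polynomials with $d_j(0)=0$, and the expansion is uniform on closed subsectors and for $a$ in compact sets. Cauchy's formula for functions of a matrix transfers these facts to matrix orders.

The expansion gives (b) for $T_0=I$. By the connection formula, multiplication by $L(-p)$ replaces each $D_a(z_1)$ in the first block column by $e^{i\pi a}D_a(-z_1)$. Likewise, multiplication by $U(-(I+rp)^{-1}r)$ replaces each $D_a(z_2)$ in the second block column by $e^{-i\pi a}D_a(-z_2)$. In the stated sectors the new functions have the same asymptotic series. This proves (b).

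In their respective sectors, the matrices $e^{iz^2\Sigma/4}T_0e^{-iz^2\Sigma/4}$ are bounded. So (b) and Cauchy's estimates in $(p,r)$ give (c).

Finally, the recurrences give
$$
\partial_z\Phi^{PC}=\begin{pmatrix}iz/2&\beta\\-\tilde\beta&-iz/2\end{pmatrix}\Phi^{PC}.
$$
The coefficient matrix is traceless. It is anti-Hermitian when $r=p^\dagger$ and $z$ is real. Hence both quantities in (a) are independent of $z$. Letting $z\to-\infty$ in (b), and using $\operatorname{tr}\mathcal N=0$, gives their values. ∎

## References

1. M. J. Ablowitz, B. Prinari, A. D. Trubatch, *Discrete and Continuous Nonlinear Schrödinger Systems*, Cambridge Univ. Press, 2004.
2. R. Beals, R. Coifman, Scattering and inverse scattering for first order systems, *Comm. Pure Appl. Math.* 37 (1984).
3. D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, *Comm. Pure Appl. Math.* 72 (2019).
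4. M. Borghese, R. Jenkins, K. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schrödinger equation, arXiv:1604.07436.
5. A. Boutet de Monvel, D. Shepelsky, L. Zielinski, The short pulse equation by a Riemann–Hilbert approach, *Lett. Math. Phys.* 107 (2017).
6. V. Caudrelier, A. Gkogkou, B. Prinari, Soliton interactions and Yang–Baxter maps for the complex coupled short-pulse equation, *Stud. Appl. Math.* 151 (2023).
7. L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.
8. P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).
9. P. Deift, X. Zhou, Long-time asymptotics for integrable systems. Higher order theory, *Comm. Math. Phys.* 165 (1994).
10. M. Dieng, K. McLaughlin, P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, arXiv:1809.01222.
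11. B.-F. Feng, Complex short pulse and coupled complex short pulse equations, *Physica D* 297 (2015).
12. X. Geng, W. Liu, R. Li, Long-time asymptotics for the coupled complex short-pulse equation with decaying initial data, *J. Differential Equations* 386 (2024).
13. A. Gkogkou, B. Prinari, B.-F. Feng, A. D. Trubatch, Inverse scattering transform for the complex coupled short-pulse equation, *Stud. Appl. Math.* 148 (2022).
14. Y. Huang, L. Ling, H. Su, Asymptotic stability of multi-solitons for coupled nonlinear Schrödinger equations via the $\bar\partial$-method, arXiv:2609.16480.
15. S. Kamvissis, Long time behavior for the focusing nonlinear Schrödinger equation with real spectral singularities, *Comm. Math. Phys.* 180 (1996).
16. N. Kitanine, K. Kozlowski, J.-M. Maillet, N. Slavnov, V. Terras, Riemann–Hilbert approach to a generalised sine kernel and applications, *Comm. Math. Phys.* 291 (2009).
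17. Z.-Q. Li, S.-F. Tian, J.-J. Yang, Soliton resolution for the complex short pulse equation with weighted Sobolev initial data, arXiv:2101.12697.
18. N. Liu, R. Wang, Soliton resolution for the coupled complex short pulse equation, arXiv:2505.22210.
19. T. Qiu, Z. Wang, Global well-posedness and long-time asymptotics for the focusing coupled Kundu–Eckhaus equation, arXiv:2610.16564.
20. I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
21. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge Univ. Press, 1927.
22. J. Xu, E. Fan, Long-time asymptotic behavior for the complex short pulse equation, *J. Differential Equations* 269 (2020).
23. Y. Yang, E. Fan, Soliton resolution for the short-pulse equation, arXiv:2005.12208.
24. X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, *Comm. Pure Appl. Math.* 42 (1989).
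25. X. Zhou, The Riemann–Hilbert problem and inverse scattering, *SIAM J. Math. Anal.* 20 (1989).
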